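\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\ep}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title{\bf Optimal weights in the almost sure\\ central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\sc Abstract.}\quad Let $S_n$ be a random walk whose steps have mean $0$ and
variance $1$, and let $d_k\ge0$ be weights with $D_n=d_1+\cdots+d_n\to\infty$.
Write $N_n(\epsilon)$ for the least number of blocks $[2^j,2^{j+1})\cap[1,n]$
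that together have weight at least $\epsilon D_n$. With no regularity
assumption on the weights, we prove that
$$\frac1{D_n}\sum_{k=1}^n d_kI\{S_k\le x\sqrt k\}\to\Phi(x)\quad\mbox{a.s.}$$
if and only if
$$\sum_{n=1}^\infty\frac{d_n}{D_n}e^{-N_n(\epsilon)}<\infty
\quad\mbox{for all }0<\epsilon<1.$$
In particular, the Kolmogorov type condition $kd_k=o(D_k/\log\log D_k)$ is
sufficient, and $o$ cannot be replaced by $O$. This closes the gap left by
H\"ormann (2007). The same weights turn every weak limit theorem for symmetric
statistics of an i.i.d.\ sample into an almost sure theorem. We also prove a
law of the iterated logarithm for the averages without moment conditions, and
find their exact upper limit at the critical weights.

\bigskip
{\bf Keywords:} Almost sure central limit theorem, summation methods, symmetric
statistics, law of the iterated logarithm, strong approximation.

\bigskip
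{\bf AMS 2020 subject classification:} Primary 60F15, Secondary 60F05, 60G50.

\section{Introduction and main results.}

Consider i.i.d.\ random variables $X,X_1,X_2,\ldots$ with partial sums $S_n$,
and let $\Phi$ be the standard normal distribution function. By {\it weights} we
mean numbers $d_k\ge0$ with $d_1>0$ and $D_n=\sum_{k\le n}d_k\to\infty$. We read
$\log\log x$ as $1$ when $x<e^e$. If $\ep X=0$ and $\ep X^2=1$, the almost sure
central limit theorem (ASCLT) with these weights is the assertion
\begin{equation}\label{asclt}
\frac1{D_n}\sum_{k=1}^n d_kI\{S_k\le x\sqrt k\}\to\Phi(x)\quad\mbox{a.s.}
\end{equation}
The arcsine law rules out $d_k=1$. The basic positive result is due to Brosamler
(1988) and Schatte (1988), and, under a second moment alone, to Lacey and Philipp
(1990).

\pf{Theorem A} {\it If $\ep X=0$ and $\ep X^2=1$, then (\ref{asclt}) holds with
$d_k=1/k$.}

\medskip
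This raises the problem of finding all weights for which (\ref{asclt}) holds.
Berkes and Cs\'aki (2001) obtained $d_k=k^{-1}\exp\{(\log k)^\beta\}$ for
$0\le\beta<1/2$, and H\"ormann (2006) extended the range to $\beta<1$. The
strongest result we know is that of H\"ormann (2007). We quote it without listing
its regularity conditions, as it is not used below.

\pf{Theorem B} {\it Let $\ep X=0$ and $\ep X^2=1$. For sufficiently regular
weights, the bound $kd_k=O(D_k/(\log\log D_k)^\alpha)$ implies (\ref{asclt}) if
$\alpha>3$, and does not imply it if $\alpha<1$.}

\medskip
Theorem B decides neither the range $1\le\alpha\le3$ nor the case of irregular
weights. Our aim is to give a necessary and sufficient condition for arbitrary
weights. The condition turns out not to depend on the distribution of $X$.

For $j\ge0$ put $I_j=\{k:2^j\le k<2^{j+1}\}$, and define
$$w_j=\sum_{k\in I_j}d_k,\qquad w_{j,n}=\sum_{k\in I_j,\,k\le n}d_k,\qquad
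N_n(\epsilon)=\min\Big\{|J|:\sum_{j\in J}w_{j,n}\ge\epsilon D_n\Big\}.$$
We call $\xi_1,\xi_2,\ldots$ {\it symmetric statistics} if
$\xi_k=f_k(X_1,\ldots,X_k)$, where each $f_k$ is measurable and invariant under
permutations of its arguments. No relation between different $f_k$ is assumed.
In statements that do not involve $S_k$, the $X_i$ may take values in any
measurable space.

\begin{theorem}\label{th1}
Assume that
\begin{equation}\label{crit}
\sum_{n=1}^\infty\frac{d_n}{D_n}e^{-N_n(\epsilon)}<\infty
\quad\mbox{for all }0<\epsilon<1.
\end{equation}
Then, for every i.i.d.\ sequence and all uniformly bounded real symmetric
statistics $\xi_k$,
\begin{equation}\label{slln}
\frac1{D_n}\sum_{k=1}^nd_k(\xi_k-\ep\xi_k)\to0\quad\mbox{a.s.}
\end{equation}
Consequently, if symmetric statistics $\zeta_k$ with values in a separable metric
space converge in distribution to a law $G$, then
$D_n^{-1}\sum_{k\le n}d_k\delta_{\zeta_k}$ converges weakly to $G$ almost surely.

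Conversely, let $X$ have any distribution on the line, and let $x_k$ be constants
with
\begin{equation}\label{nondeg}
\pr(S_k\le x_k)\to p\in(0,1).
\end{equation}
If $D_n^{-1}\sum_{k\le n}d_kI\{S_k\le x_k\}\to p$ a.s., then (\ref{crit}) holds.

In particular, if $\ep X=0$ and $\ep X^2=1$, then for each real $x$ the relations
(\ref{asclt}) and (\ref{crit}) are equivalent.
\end{theorem}

\begin{corollary}\label{cor}
Put $c_k=kd_k(\log\log D_k)/D_k$. Condition (\ref{crit}) holds if $c_k\to0$, and
fails if $\liminf c_k>0$.
\end{corollary}

The next two theorems give the precise size of the fluctuations, first below the
threshold and then at it.

\begin{theorem}\label{th2}
Assume that $v_j=w_0^2+\cdots+w_j^2\to\infty$ and
\begin{equation}\label{kolm}
w_j^2=o(v_j/\log\log v_j).
\end{equation}
Let $\xi_k$ be uniformly bounded real symmetric statistics, and put
$U_n=\sum_{k\le n}d_k(\xi_k-\ep\xi_k)$ and $B_n=\ep U_n^2$. If
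\begin{equation}\label{varcond}
\liminf_{j\to\infty}B_{2^{j+1}-1}/v_j>0,
\end{equation}
then $U_n/\sqrt{B_n}$ is asymptotically standard normal and
\begin{equation}\label{lil}
\limsup_{n\to\infty}\frac{\pm U_n}{\sqrt{2B_n\log\log B_n}}=1\quad\mbox{a.s.}
\end{equation}
For $\xi_k=I\{S_k\le x_k\}$, condition (\ref{varcond}) follows from
(\ref{nondeg}), whatever the distribution of $X$.
\end{theorem}

For a bounded Borel function $f$ and $c>0$, define
\begin{align*}
\Lambda(f)&=\sup\Big\{\int fh^2\,d\Phi-\frac12\int(h')^2\,d\Phi:\
h\in C^1(\mathbb R),\ \int h^2\,d\Phi=1\Big\},\\
\ell_c(f)&=\inf_{\theta>0}\frac1\theta
\Big(c+\int_0^\theta\Lambda(uf)\frac{du}u\Big).
\end{align*}

\begin{theorem}\label{th3}
Let $\ep X=0$, $\ep X^2=1$ and $c_k\to c\in(0,\infty)$. For every bounded Borel
function $f$ that is continuous almost everywhere,
$$\limsup_{n\to\infty}\frac1{D_n}\sum_{k=1}^nd_kf(S_k/\sqrt k)=\ell_c(f)
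\quad\mbox{a.s.}$$
\end{theorem}

\begin{remark}
For $d_k=k^{-1}\exp\{c\log k/(\log\log k)^\alpha\}$ with $c,\alpha>0$, we have
$c_k\sim c(\log\log k)^{1-\alpha}$. So the ASCLT holds exactly when $\alpha>1$,
and Theorem \ref{th3} describes the case $\alpha=1$.
\end{remark}

\begin{remark}
Theorem \ref{th1} removes hypotheses even for $d_k=1/k$. Berkes and Dehling
(1993) proved, under technical conditions on the normed sums, that an almost sure
limit theorem is equivalent to convergence of the logarithmically averaged laws.
By (\ref{slln}), no condition on the distribution or the norming is needed for
i.i.d.\ summands. The universal theorem of Berkes and Cs\'aki (2001) assumes a
bound on the influence of the first observations, and for symmetric statistics
this assumption can now be dropped. On the other hand, those papers also treat
non-identical distributions and statistics such as $\max_{i\le k}S_i$, which
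Theorem \ref{th1} does not cover.
\end{remark}

\begin{remark}
Fluctuations of logarithmic averages were studied by Cs\"org\H o and Horv\'ath
(1992) through Gaussian approximation of the walk; see also Berkes, Chen and
Horv\'ath (2001). H\"ormann (2007) treated regular weights. Theorem \ref{th2}
needs no moments, no domain of attraction and no regularity of the weights beyond
(\ref{kolm}), which is Kolmogorov's classical condition for independent summands
of size $w_j$.
\end{remark}

Section 2 contains distribution-free estimates for sums over the blocks $I_j$.
Section 3 treats the critical weights, first in the normal case and then by a
strong approximation with truncated variances. The theorems are deduced in
Section 4. The letter $C$ denotes absolute constants, and $\|\cdot\|$ is the
$L^2$ norm. We use the G\"artner--Ellis theorem in the following form (Dembo and
Zeitouni, 1998, Theorem 2.3.6). If $L_n\to\infty$ and
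$L_n^{-1}\log\ep e^{\theta L_nY_n}\to\Psi(\theta)$ for all real $\theta$, with
$\Psi$ finite and differentiable, then $Y_n$ satisfies the large deviation
principle with speed $L_n$ and rate
$\Psi^*(y)=\sup_\theta(\theta y-\Psi(\theta))$.

\section{Block sums.}

We show here that symmetric statistics from different blocks behave much like
independent variables. Take the $X_i$ to be the coordinates of a product space.
Let $\cF_n=\sigma(X_1,\ldots,X_n)$, and let $\cE_n$ be the $\sigma$-field of all
events invariant under permutations of the first $n$ coordinates. Note that
$\cE_{n+1}\subset\cE_n$.

A {\it block sum} is a finite sum $T=\sum_{j\ge0}Z_j$ in which $Z_j$ is
$\cE_{2^j}\cap\cF_{2^{j+1}}$-measurable, $\ep Z_j=0$, and $|Z_j|\le z_j$ for
constants $z_j$. We write $v=\sum z_j^2$ and $z=\max z_j$. If $0\le\xi_k\le1$ are
symmetric statistics, then $U_n=\sum_{k\le n}d_k(\xi_k-\ep\xi_k)$ is a block sum
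with $z_j=w_{j,n}$.

\begin{proposition}\label{pr1}
Let $T$ be a block sum with $v>0$.

{\rm(i)} $\ep e^T\le e^{12v}$, $\ep T^2\le24v$, and
$\pr(|T|\ge x)\le2e^{-x^2/(48v)}$ for $x>0$.

{\rm(ii)} $\pr\big(\max_i|\sum_{j\le i}Z_j|>Cx\sqrt v\big)\le e^{-x^2}$ for
$x\ge1$.

{\rm(iii)} For each $\delta>0$ there is $\eta>0$, depending only on $\delta$,
such that $z\le\eta$ implies $|\log\ep e^T-\frac12\ep T^2|\le\delta v$.
\end{proposition}

\begin{proposition}\label{pr2}
Let $\xi_k=I\{S_k\le x_k\}$ and assume (\ref{nondeg}). Then
$\Cov(\xi_k,\xi_l)\ge0$ for all $k,l$. Moreover, there are $\gamma\in(0,1)$ and
$j_0$ with the following property. If $j\ge j_0$, $u_k\ge0$,
$u=\sum_{k\in I_j}u_k$ and $Z=\sum_{k\in I_j}u_k(\xi_k-\ep\xi_k)$, then
$$\ep Z^2\ge4\gamma u^2\qquad\mbox{and}\qquad\pr(Z\ge\gamma u)\ge\gamma.$$
\end{proposition}

The proofs rest on three lemmas. The first is a version of the maximal
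correlation inequality of Dembo, Kagan and Shepp (2001).

\begin{lemma}\label{l1}
Let $h\in L^2(\cE_l)$. For $n\ge l$, $\ep[h|\cF_n]$ has an $\cE_l$-measurable
version. For $k\le l$,
$$\Var(\ep[h|\cF_k])\le\Var(h)/\lfloor l/k\rfloor.$$
Hence $|\Cov(g,h)|\le\lfloor l/k\rfloor^{-1/2}\|g\|\,\|h\|$ for all
$g\in L^2(\cF_k)$.
\end{lemma}

\pf{Proof.} Integrating out the coordinates after the $n$th preserves symmetry in
the first $l$. This gives the first assertion. Next, assume $\ep h=0$, put
$r=\lfloor l/k\rfloor$, and let $h_i=\ep[h|X_{(i-1)k+1},\ldots,X_{ik}]$ for
$i\le r$. These variables are independent and centered, and by the symmetry of
$h$ they have the same law. Therefore
$$r\|h_1\|^2=\ep\Big[h\sum_{i\le r}h_i\Big]\le\|h\|\sqrt r\,\|h_1\|,$$
which is the variance bound. The covariance bound follows from the
Cauchy--Schwarz inequality.

\begin{lemma}\label{l2}
Let $A_m$ be events with $\sum\pr(A_m)=\infty$. Suppose that, for some $K$ and
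all large $m,m'$,
\begin{equation}\label{cov}
|\Cov(I_{A_m},I_{A_{m'}})|\le K2^{-|m-m'|/2}\sqrt{\pr(A_m)\pr(A_{m'})}.
\end{equation}
Then $\pr(A_m\mbox{ i.o.})=1$. Condition (\ref{cov}) holds if there are positive
integers $q$ and $t_m$ such that $t_{m+1}\ge2t_m$ and
$A_m\in\cE_{t_m}\cap\cF_{t_{m+q}}$ for all large $m$.
\end{lemma}

\pf{Proof.} By (\ref{cov}) and $2\sqrt{ab}\le a+b$, the variance of
$\sum_{m_0\le m\le n}I_{A_m}$ is at most a constant times its mean. Chebyshev's
inequality gives the first assertion. In the second, (\ref{cov}) holds with
$K=2^{q/2}$: use Lemma \ref{l1} if $|m-m'|\ge q$, and the Cauchy--Schwarz
inequality otherwise.

\medskip
The third lemma adapts the operator method behind Hoeffding inequalities for
Markov chains; compare Le\'on and Perron (2004) and Rao (2019).

\begin{lemma}\label{l3}
Given a block sum, let $Y_i=\sum_{\alpha_i\le j\le\beta_i}Z_j$ for $1\le i\le m$,
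where $\alpha_i\le\beta_i$ and $\alpha_{i+1}\ge\beta_i+1+g$ for an integer $g$.
Let $|Y_i|\le y_i$ and $Y=\sum Y_i$.

{\rm(a)} If $g\ge2$, then $\ep e^Y\le\exp\{4\sum y_i^2\}$.

{\rm(b)} If $g\ge4$ and $\max y_i\le1/10$, then
$$\big|\log\ep e^Y-\tfrac12\ep Y^2\big|\le C(2^{-g/2}+\max y_i)\sum y_i^2.$$
\end{lemma}

\pf{Proof.} Put $\rho=2^{-g/2}$, $h_{m+1}=1$ and
$$h_i=\ep[e^{Y_i+\cdots+Y_m}|\cF_{2^{\beta_i+1}}],\qquad a_i=\ep h_i,\qquad
s_i=\|h_i-a_i\|.$$
By Lemma \ref{l1}, $h_{i+1}$ is $\cE_{2^{\alpha_{i+1}}}$-measurable for $i<m$.
The tower property and the same lemma give, for all $i\le m$,
\begin{equation}\label{rec}
h_i=e^{Y_i}(a_{i+1}+u_i),\qquad\ep u_i=0,\qquad\|u_i\|\le\rho s_{i+1}.
\end{equation}

(a) Here $\rho\le1/2$. Suppose $y_i\le1/3$. Then $e^{2Y_i}\le2$ and
$|e^{2Y_i}-1|\le3y_i$, and $\ep e^{2Y_i}\le e^{2y_i^2}$ by Hoeffding's lemma. So
\begin{align*}
\|h_i\|^2&=a_{i+1}^2\ep e^{2Y_i}+2a_{i+1}\ep[(e^{2Y_i}-1)u_i]+\ep[e^{2Y_i}u_i^2]\\
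&\le a_{i+1}^2e^{2y_i^2}+3y_ia_{i+1}s_{i+1}+\tfrac12s_{i+1}^2\\
&\le a_{i+1}^2\big(e^{2y_i^2}+\tfrac92y_i^2\big)+s_{i+1}^2
\le e^{8y_i^2}\|h_{i+1}\|^2.
\end{align*}
If $y_i>1/3$, the last bound follows from $\|h_i\|^2\le e^{2y_i}\|h_{i+1}\|^2$.
Since $\ep e^Y\le\|h_1\|$, iteration proves (a).

(b) Here $\rho\le1/4$ and $|e^{Y_i}-1|\le2y_i$. Put $r_i=s_i/a_i$, so that
$r_{m+1}=0$. If $r_{i+1}\le1$, then (\ref{rec}) yields
\begin{equation}\label{ratio}
|a_i/a_{i+1}-\ep e^{Y_i}|\le2\rho y_ir_{i+1}\le1/20
\end{equation}
and
$$s_i\le\|h_i-a_{i+1}\|\le a_{i+1}(2y_i+r_{i+1}/3).$$
As $\ep e^{Y_i}\ge1$, we get $r_i\le3y_i+r_{i+1}/2\le1$. By backward induction
these bounds hold for all $i$. Minkowski's inequality then gives
$\sum r_i^2\le36\sum y_i^2$. Taking logarithms in (\ref{ratio}) and summing,
$$\Big|\log\ep e^Y-\sum\log\ep e^{Y_i}\Big|\le3\rho\sum y_ir_{i+1}
\le18\rho\sum y_i^2.$$
By Taylor's formula, $|\log\ep e^{Y_i}-\frac12\ep Y_i^2|\le Cy_i^3$. Finally,
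$|\ep Y_iY_{i'}|\le\rho^{|i-i'|}y_iy_{i'}$ by Lemma \ref{l1}, so
$|\ep Y^2-\sum\ep Y_i^2|\le3\rho\sum y_i^2$. These three estimates prove (b).

\pf{Proof of Proposition \ref{pr1}:} (i) Split $T$ into three sums $T^{(r)}$
according to the residue $r$ of $j$ modulo $3$. H\"older's inequality and Lemma
\ref{l3}(a) give $\ep e^T\le\prod_r(\ep e^{3T^{(r)}})^{1/3}\le e^{12v}$. Applying
this to $\lambda T$ for real $\lambda$ gives the other two bounds.

(ii) We use dyadic chaining. For $i\ge-1$ put $T_i=\sum_{j\le i}Z_j$ and
$\nu_i=\sum_{j\le i}z_j^2/(2v)$. Let $\pi_s(i)$ be the least $i'\ge-1$ with
$\lfloor2^s\nu_{i'}\rfloor=\lfloor2^s\nu_i\rfloor$. Then $T_{\pi_0(i)}=0$, and
$T_{\pi_s(i)}=T_i$ for large $s$. For a given $s\ge1$ there are at most $2^s$
different increments $T_{\pi_s(i)}-T_{\pi_{s-1}(i)}$. Each is a block sum with
$\sum z_j^2\le2^{2-s}v$. By (i), its absolute value exceeds
$\{48\cdot2^{2-s}v(x^2+2s)\}^{1/2}$ with probability at most $2e^{-x^2-2s}$.
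These thresholds add up to at most $Cx\sqrt v$, and
$\sum_{s\ge1}2^{s+1}e^{-2s}<1$. This proves (ii).

(iii) Fix an integer $g\ge4$, and divide the indices $j$ into $g$ classes
according to $\lfloor j/g\rfloor$ modulo $g$. Some class has $\sum z_j^2\le v/g$.
Let $T''$ be the sum over that class and $T'=T-T''$. Then $T'$ has the form
required in Lemma \ref{l3}, with at most $g^2$ terms in each $Y_i$. So we can
take $\max y_i\le g^2z$ and $\sum y_i^2\le g^2v$. If $z\le1/(20g^2)$ and
$1/2\le\lambda\le2$, then
$$\big|\log\ep e^{\lambda T'}-\tfrac12\lambda^2\ep T'^2\big|
\le C(2^{-g/2}+g^2z)g^2v.$$
Let $q\in(1,2]$ be the exponent conjugate to $\sqrt g$. H\"older's inequality,
together with (i) for multiples of $T''$, gives
$$q\log\ep e^{T'/q}-\frac{12v}{\sqrt g}\le\log\ep e^T
\le\frac1q\log\ep e^{qT'}+\frac{12v}{\sqrt g}.$$
Also $q-1\le2/\sqrt g$ and, by (i), $\ep T'^2\le24v$ and
$|\ep T^2-\ep T'^2|\le48v/\sqrt g$. Hence
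$$\big|\log\ep e^T-\tfrac12\ep T^2\big|\le C(g^{-1/2}+g^22^{-g/2}+g^4z)v.$$
Choose first $g$ large and then $\eta$ small.

\pf{Proof of Proposition \ref{pr2}:} Harris's inequality states that bounded
coordinatewise nonincreasing functions of independent real random variables have
nonnegative covariance (see Esary, Proschan and Walkup, 1967). This gives the
first assertion.

For the second we use the grouping argument of Peres (2004). Put $p_k=\ep\xi_k$,
fix an integer $M$, and let $k<l\le(1+1/M)k$. Write $S_l=R+Y_1+\cdots+Y_M$ with
independent terms, where each $Y_i$ is a sum of $l-k$ steps and $Y_M=S_l-S_k$.
The variable $Q=\ep[\xi_l|\cF_k]$ is a nonincreasing function of $S_k$. Replacing
$Y_M$ by an independent copy changes $\xi_l$ with probability
$\beta=2\ep[Q(1-Q)]$. By symmetry, the same is true of each $Y_i$.

We may generate $Y_i$ and its copy as follows. Draw two independent values from
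the law of $Y_i$ and an independent fair sign $\varepsilon_i$. Let $Y_i$ be the
smaller value if $\varepsilon_i=1$ and the larger otherwise, and let the copy be
the other value. Given $R$ and all the values drawn, $\xi_l$ is a nondecreasing
$\{0,1\}$-valued function of the signs. Replacing $Y_i$ amounts to flipping
$\varepsilon_i$. Thus $\beta=\ep[(2\xi_l-1)\varepsilon_i]$ for each $i$, and
$$M\beta\le\ep|\varepsilon_1+\cdots+\varepsilon_M|\le\sqrt M.$$

Put $\chi=I\{Q\ge1/2\}$. Then $\pr(\chi\ne\xi_l)=\ep\min(Q,1-Q)\le\beta$. The
events $\{\chi=1\}$ and $\{\xi_k=1\}$ are nested, because each says that $S_k$
lies in a lower half-line (possibly empty or the whole line). So
$\pr(\chi\ne\xi_k)=|\ep\chi-p_k|\le\beta+|p_l-p_k|$, and
$$\Cov(\xi_k,\xi_l)\ge p_k(1-p_l)-\pr(\xi_k\ne\xi_l)
\ge p_k(1-p_l)-2M^{-1/2}-|p_l-p_k|.$$
Take for $M$ a power of $2$ with $2M^{-1/2}\le p(1-p)/4$. For large $j$, cut
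$I_j$ into $M$ equal intervals. Whenever $k$ and $l$ lie in the same interval,
$\Cov(\xi_k,\xi_l)\ge p(1-p)/2$. One of the intervals has $\sum u_k\ge u/M$, and
all covariances are nonnegative. Hence $\ep Z^2\ge4\gamma u^2$ with
$\gamma=p(1-p)/(8M^2)$. Finally, $|Z|\le u$ and $\ep Z=0$, so for $u>0$,
$$2\gamma u\le\frac{\ep Z^2}{2u}\le\ep Z^+\le\gamma u+u\pr(Z\ge\gamma u).$$
The case $u=0$ is trivial, and the proposition follows.

\begin{remark}
Lemma \ref{l2} with $t_j=2^j$ and $q=1$ supplies a series test for the
Hewitt--Savage law. For any random walk and any Borel sets $G_k$, the probability
$\pr(S_k\in G_k\mbox{ i.o.})$ is $1$ or $0$ according as
$\sum_j\pr(S_k\in G_k\mbox{ for some }k\in I_j)$ diverges or converges.
\end{remark}

\section{The normal case and approximation.}

This section prepares the proof of Theorem \ref{th3}. Let $W$ be a standard
Wiener process, and let $V(t)=e^{-t/2}W(e^t)$ be the associated stationary
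Ornstein--Uhlenbeck process. Let $H$ be a positive, continuous, nondecreasing,
piecewise linear function on $[t_0,\infty)$ whose right derivative satisfies
\begin{equation}\label{H}
H(t)\to\infty,\qquad H'(t)\sim cH(t)/\log\log H(t)\qquad(t\to\infty),
\end{equation}
with $c>0$. Put
$$A_f(t)=\frac1{H(t)}\int_{t_0}^tf(V(s))\,dH(s).$$

\begin{proposition}\label{pr3}
For every bounded Borel function $f$,
$\limsup_{t\to\infty}A_f(t)=\ell_c(f)$ a.s.
\end{proposition}

\begin{proposition}\label{pr4}
Let $\ep X=0$, $\ep X^2=1$ and $c_k\to c\in(0,\infty)$. There are numbers
$\tau_n\uparrow\infty$, a function $H$ as above with $H(\tau_n)=D_n$ for large
$n$, and a coupling of the walk with $W$, such that
$$\frac1{D_n}\sum_{k=1}^nd_kg(S_k/\sqrt k)-A_g(\tau_n)\to0\quad\mbox{a.s.}$$
for every continuous $g:[-\infty,\infty]\to\mathbb R$.
\end{proposition}

We need two lemmas. The first collects standard facts about the
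Donsker--Varadhan functional $\Lambda$. For its role in large deviations of
logarithmic averages, see March and Sepp\"al\"ainen (1997).

\begin{lemma}\label{l4}
The functional $\Lambda$ is convex, $\Lambda(0)=0$, and
$|\Lambda(f)-\Lambda(g)|\le\|f-g\|_\infty$. Moreover,
\begin{equation}\label{lsi}
\int f\,d\Phi\le\Lambda(f)\le\frac14\log\int e^{4f}\,d\Phi,
\end{equation}
and, for bounded Borel functions $f_1,\ldots,f_r$,
\begin{equation}\label{fk}
\lim_{L\to\infty}\frac1L\log\ep\exp\Big\{\sum_{i=1}^r
\int_{(i-1)L}^{iL}f_i(V(s))\,ds\Big\}=\sum_{i=1}^r\Lambda(f_i).
\end{equation}
\end{lemma}

\pf{Proof.} The first sentence and the lower bound in (\ref{lsi}) follow from the
definition. For $\int h^2d\Phi=1$, Jensen's inequality gives
$$4\int fh^2\,d\Phi\le\int h^2\log h^2\,d\Phi+\log\int e^{4f}\,d\Phi.$$
The inequality $\int h^2\log h^2d\Phi\le2\int(h')^2d\Phi$ of Gross (1975) then
gives the upper bound.

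The operator $\frac12\frac{d^2}{dx^2}-\frac x2\frac d{dx}+f$ is self-adjoint on
$L^2(\Phi)$ and has compact resolvent. Its semigroup $P_t^f$ is positivity
improving, by the Feynman--Kac formula. So its top eigenvalue, which is
$\Lambda(f)$, is simple and has a strictly positive eigenfunction (Reed and
Simon, 1978, Theorem XIII.44). It follows that $e^{-L\Lambda(f)}P_L^f$ converges
in norm to the projection on this eigenfunction. The expectation in (\ref{fk})
equals $\langle1,P_L^{f_1}\cdots P_L^{f_r}1\rangle$. After multiplication by
$\exp\{-L\sum\Lambda(f_i)\}$ it therefore has a finite positive limit, which
proves (\ref{fk}).

\begin{lemma}\label{l5}
Let $\ep X=0$ and $\ep X^2=1$. There are constants $\sigma_k^2\to1$ and a
coupling of the walk with $W$ such that
$S_n-W(\sigma_1^2+\cdots+\sigma_n^2)=o(\sqrt n)$ a.s.
\end{lemma}

\pf{Proof.} This is the theorem of Major (1979). There $\sigma_k^2$ is the
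variance of $X$ truncated at a level of order $\sqrt k$.

\pf{Proof of Proposition \ref{pr3}:} Put $L=L(t)=c^{-1}\log\log H(t)$ and fix
$K>0$. By (\ref{H}), $(\log H)'(u)\sim1/L$ as $t\to\infty$, uniformly over those
$u\le t$ with $H(u)\ge e^{-K-1}H(t)$. Hence
$$\frac{H(t-sL)}{H(t)}\to e^{-s},\qquad\frac{LH'(t-sL)}{H(t)}\to e^{-s},$$
uniformly for $0\le s\le K$. So, with a nonrandom $o(1)$,
$$\Big|A_f(t)-\int_0^Ke^{-s}f(V(t-sL))\,ds\Big|\le\|f\|_\infty(e^{-K}+o(1)).$$
Approximate $e^{-s}$ uniformly on $[0,K]$ by a step function with steps of equal
length, and use (\ref{fk}) and stationarity. Letting the mesh tend to $0$ and
then $K\to\infty$, we obtain for all real $\theta$
$$\frac1L\log\ep e^{\theta LA_f(t)}\to\Psi(\theta)
:=\int_0^\infty\Lambda(\theta e^{-s}f)\,ds
=\int_0^\theta\Lambda(uf)\frac{du}u.$$
Put $\mu=\int fd\Phi$ and $\ell=\ell_c(f)$. By Lemma \ref{l4}, $\Lambda(uf)/u$ is
continuous for $u\ne0$ and tends to $\mu$ as $u\to0$, so $\Psi$ is
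differentiable. Also $\Psi(\theta)\ge\theta\mu$, whence $\ell\ge\mu$ and
$\Psi^*(\mu)=0$.

If $x>\ell$, then $\theta x-\Psi(\theta)>c$ for some $\theta>0$. By Markov's
inequality there is $\delta>0$ such that
\begin{equation}\label{up}
\pr(A_f(t)>x)\le(\log H(t))^{-1-\delta}\quad\mbox{for large }t.
\end{equation}
Next, $\theta\ell-\Psi(\theta)$ is at most $c$ for $\theta>0$ and at most $0$ for
$\theta\le0$. So $\Psi^*(\ell)\le c$. If $x<\ell$, then $y=(1-s)\ell+s\mu$
exceeds $x$ for small $s>0$, and $\Psi^*(y)<c$ by convexity. The G\"artner--Ellis
theorem gives
\begin{equation}\label{low}
\pr(A_f(t)>x)\ge(\log H(t))^{-1}\quad\mbox{for large }t.
\end{equation}

For $\kappa>1$ and large $m$, define $u_m$ by $H(u_m)=\kappa^m$. By (\ref{up})
and the Borel--Cantelli lemma, $\limsup A_f(u_m)\le\ell$ a.s. On $[u_m,u_{m+1}]$
we have $|A_f(t)-A_f(u_m)|\le2\|f\|_\infty(\kappa-1)$. Letting
$\kappa\downarrow1$ proves the upper bound.

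For the lower bound, fix $x<\ell$ and put
$R_m=\kappa^{-m}\int_{u_{m-1}}^{u_m}f(V)\,dH$. Then
$|R_m-A_f(u_m)|\le\|f\|_\infty/\kappa$. By (\ref{low}), the probabilities of the
events $\{R_m>x-\|f\|_\infty/\kappa\}$ have a divergent sum. The process $V$ is
Markov and its generator has spectral gap $1/2$. So the correlation between an
event before time $t$ and an event after time $t+s$ is at most $e^{-s/2}$ in
absolute value. Since $u_m-u_{m-1}\to\infty$ by (\ref{H}), condition (\ref{cov})
holds. Lemma \ref{l2} gives $\limsup A_f(u_m)\ge x-2\|f\|_\infty/\kappa$ a.s. Let
$\kappa\to\infty$ and $x\uparrow\ell$.

\pf{Proof of Proposition \ref{pr4}:} Use the coupling of Lemma \ref{l5}. For
large $k$ put $\tau_k=\log(\sigma_1^2+\cdots+\sigma_k^2)$ and $H(\tau_k)=D_k$,
and interpolate linearly. We have $\tau_k-\tau_{k-1}\sim1/k$, and $c_k\to c$
implies $D_k\sim D_{k-1}$. So (\ref{H}) holds. The oscillation of $W$ on
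$[e^{\tau_{k-1}},e^{\tau_k}]$ is a.s.\ $O(\sqrt{\log k})$, because these intervals
have bounded length. Hence, almost surely,
$$S_k/\sqrt k=(1+o(1))V(t)+o(1)\quad
\mbox{uniformly for }\tau_{k-1}\le t\le\tau_k.$$
Since $g$ is continuous on $[-\infty,\infty]$, it follows that
$g(S_k/\sqrt k)-g(V(t))\to0$ with the same uniformity. The measure $dH$ gives
mass $d_k$ to $[\tau_{k-1},\tau_k]$, and summing over $k\le n$ proves the
proposition.

\section{Proofs of the theorems.}

In the proofs of Theorems \ref{th1} and \ref{th2} we may assume
$0\le\xi_k\le1$, and we keep the notation
$U_n=\sum_{k\le n}d_k(\xi_k-\ep\xi_k)$.

We first record two properties of (\ref{crit}). Among any $N$ nonnegative
numbers, the largest $\lceil N/q\rceil$ carry at least a fraction $1/q$ of the
total. So $N_n(\epsilon/q)\le N_n(\epsilon)/q+1$ for every integer $q\ge1$. For
$a,a'>0$ and $q\ge a/a'$, this gives
$e^{-a'N_n(\epsilon)}\le e^ae^{-aN_n(\epsilon/q)}$. Therefore, for each fixed
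$a>0$, condition (\ref{crit}) is equivalent to
\begin{equation}\label{crita}
\sum_{n=1}^\infty\frac{d_n}{D_n}e^{-aN_n(\epsilon)}<\infty
\quad\mbox{for all }0<\epsilon<1.
\end{equation}
Also, $d_n\ge\epsilon D_n$ forces $N_n(\epsilon)=1$. So (\ref{crit}) implies
\begin{equation}\label{small}
d_n/D_n\to0.
\end{equation}

\subsection{Proof of the direct part of Theorem \ref{th1}.}

Fix $0<\epsilon<1$ and write $N=N_n(\epsilon)$. We separate the largest weights
from the rest, as Montgomery-Smith (1990) did for Rademacher sums. The $N-1$
largest of the $w_{j,n}$ have sum less than $\epsilon D_n$. Each of the others is
at most $D_n/N$, so their squares add up to at most $D_n^2/N$. Applying
Proposition \ref{pr1}(i) to these other blocks, we get
\begin{equation}\label{tail}
\pr(|U_n|\ge2\epsilon D_n)\le2\exp\{-\epsilon^2N_n(\epsilon)/48\}.
\end{equation}
Put $\theta=1+\epsilon$ and $K_m=\{n:\theta^m\le D_n<\theta^{m+1}\}$. By
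(\ref{small}), $\sum_{n\in K_m}d_n\sim\epsilon\theta^m$. So
$\sum_{n\in K_m}d_n/D_n\ge\epsilon/4$ for large $m$. Let $n_m$ maximize
$N_n(\epsilon)$ over $K_m$. By (\ref{crita}) with $a=\epsilon^2/48$, the bounds
(\ref{tail}) are summable along $n_m$. Hence, almost surely, for all large $m$
and all $n\in K_m$,
$$|U_n|\le|U_{n_m}|+\epsilon\theta^m
\le2\epsilon\theta^{m+1}+\epsilon\theta^m\le5\epsilon D_n.$$
This proves (\ref{slln}).

On a separable metric space there is a countable family of bounded continuous
functions that determines weak convergence. Applying (\ref{slln}) to
$\xi_k=f(\zeta_k)$, for each $f$ in this family, gives the second assertion.
Taking $\xi_k=I\{S_k\le x\sqrt k\}$ and using the central limit theorem gives
(\ref{asclt}).

\subsection{Proof of the converse part, and of Corollary \ref{cor}.}

Let $\xi_k=I\{S_k\le x_k\}$, and take $\gamma$ and $j_0$ from Proposition
\ref{pr2}. By assumption $U_n/D_n\to0$ a.s., so $\ep U_n^2=o(D_n^2)$ by bounded
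convergence. For $n=2^{j+1}-1$ and $j\ge j_0$, Proposition \ref{pr2} gives
$\ep U_n^2\ge4\gamma w_j^2$. Thus $w_j=o(w_0+\cdots+w_j)$, and hence
$D_{2n}\sim D_n$. Put $t_m=\min\{n:D_n\ge2^m\}$. Then
$D_{2t_m}\sim D_{t_m}\sim2^m$, so $t_{m+1}\ge2t_m$ for large $m$.

Suppose that (\ref{crit}) fails. Then the series in (\ref{crita}), with
$a=-\log\gamma$, diverges for some $\epsilon$. Let $n_m$ minimize $N_n(\epsilon)$
over $t_m\le n<t_{m+1}$. The sum of $d_n/D_n$ over this range is at most $2$, so
\begin{equation}\label{div}
\sum_m\gamma^{N_{n_m}(\epsilon)}=\infty.
\end{equation}

Put $\eta=\gamma\epsilon/4$. For large $n$ there is a set $J$ of at most
$N_n(\epsilon)$ indices, all at least $j_0$, with
$\sum_{j\in J}w_{j,n}\ge3\epsilon D_n/4$. Write
$$U_n=\sum_{j\in J}Z_j+U_n',\qquad
Z_j=\sum_{k\in I_j,\,k\le n}d_k(\xi_k-\ep\xi_k).$$
All covariances are nonnegative, so $\ep U_n'^2\le\ep U_n^2=o(D_n^2)$. Hence
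$\pr(U_n'\ge-\eta D_n)\ge1/2$ for large $n$. Also
$\pr(Z_j\ge\gamma w_{j,n})\ge\gamma$ for $j\in J$. The indicators of all these
events are nonincreasing in each $X_i$, and Harris's inequality yields
\begin{equation}\label{lowtail}
\pr(U_n\ge2\eta D_n)\ge\tfrac12\gamma^{N_n(\epsilon)}\quad\mbox{for large }n.
\end{equation}

Choose an integer $q$ with $2^{-q}\le\eta/2$, and put
$$R_m=\sum_{k=t_{m-q}}^{n_m}d_k(\xi_k-\ep\xi_k),\qquad
A_m=\{R_m\ge\eta D_{n_m}\}.$$
Then $|U_{n_m}-R_m|\le2^{m-q}\le\eta D_{n_m}/2$. By (\ref{div}) and
(\ref{lowtail}), $\sum\pr(A_m)=\infty$. Since
$A_m\in\cE_{t_{m-q}}\cap\cF_{t_{m+1}}$, Lemma \ref{l2} shows that $A_m$ occurs
infinitely often a.s. So $\limsup U_n/D_n\ge\eta/2$ a.s., a contradiction.
Theorem \ref{th1} is proved.

\pf{Proof of Corollary \ref{cor}:} Suppose $c_k\to0$. The function
$x/\log\log x$ increases to infinity, and $\sum_{k\in I_j}1/k\le1$. Hence
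$$\max_jw_{j,n}\le\max_{k\le n}kd_k=o(D_n/\log\log D_n).$$
So $N_n(\epsilon)\ge2\log\log D_n$ for large $n$. The terms of (\ref{crit}) are
then at most $d_n/(D_n\log^2D_n)$, which is summable.

Now suppose $c_k\ge c>0$ for large $k$. We may assume (\ref{small}), since
otherwise (\ref{crit}) fails. Let $k_n=\min\{k:D_k\ge D_n/2\}$. For large $n$ and
$k_n\le k\le n$, we have $d_k\ge cD_n/(2k\log\log D_n)$. Each block contained in
$[k_n,n]$ thus has weight at least $cD_n/(4\log\log D_n)$, and there are at most
$(4/c)\log\log D_n$ such blocks. The interval $[k_n,n]$ has weight at least
$D_n/2$, so
$$N_n(1/2)\le(4/c)\log\log D_n+2.$$
For $a=c/4$ and $\epsilon=1/2$, the terms of (\ref{crita}) are eventually at
least $e^{-c/2}d_n/(D_n\log D_n)$. By (\ref{small}) and comparison with an
integral, the series diverges.

\subsection{Proof of Theorem \ref{th2}.}

For $\xi_k=I\{S_k\le x_k\}$ under (\ref{nondeg}), Proposition \ref{pr2} gives
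$B_{2^{j+1}-1}\ge4\gamma\sum_{i=j_0}^jw_i^2$. This proves the last assertion.

In general, put $T_j=U_{2^{j+1}-1}$ and $b_j=\ep T_j^2$. By (\ref{varcond}) and
Proposition \ref{pr1}(i), there is $a>0$ with $av_j\le b_j\le24v_j$ for large
$j$. For $n\in I_j$ we have $|U_n-T_j|\le w_j=o(\sqrt{b_j})$, and so
$B_n\sim b_j$. It therefore suffices to treat $T_j$. By (\ref{kolm}),
\begin{equation}\label{maxw}
\max_{i\le j}w_i^2=o(v_j/\log\log v_j).
\end{equation}
Proposition \ref{pr1}(iii) now gives
$\ep\exp\{\lambda T_j/\sqrt{b_j}\}\to e^{\lambda^2/2}$ for all real $\lambda$.
This proves asymptotic normality.

Fix $\theta>1$ and let $j_m=\min\{j:v_j\ge\theta^m\}$. Then
$v_{j_m}\sim\theta^m$ and $\log\log b_{j_m}\sim\log m$. Let $R_m$ be either
$T_{j_m}$ or $T_{j_m}-T_{j_{m-1}}$, and suppose that
$\liminf\|R_m\|^2/\theta^m>0$. For fixed $\lambda$, the block sum
$\lambda\sqrt{\log m}\,R_m/\|R_m\|$ has $v=O(\log m)$ and, by (\ref{maxw}),
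$z=o(1)$. By Proposition \ref{pr1}(iii), the logarithm of its exponential moment
is $(\lambda^2/2+o(1))\log m$. The G\"artner--Ellis theorem gives
\begin{equation}\label{md}
\pr\big(R_m>x\|R_m\|\sqrt{2\log m}\big)=m^{-x^2+o(1)},\qquad x>0.
\end{equation}

Take first $R_m=T_{j_m}$ and $x>1$. The Borel--Cantelli lemma yields
$\limsup T_{j_m}/\sqrt{2b_{j_m}\log m}\le1$ a.s. Put
$\Delta_m=v_{j_{m+1}}-v_{j_m}\sim(\theta-1)\theta^m$. By Proposition
\ref{pr1}(ii) and (i), almost surely for all large $m$ and $j_m\le j\le j_{m+1}$,
$$|T_j-T_{j_m}|\le C\sqrt{2\Delta_m\log m},\qquad
\big|\sqrt{b_j}-\sqrt{b_{j_m}}\big|\le\sqrt{24\Delta_m}.$$
Letting $\theta\downarrow1$, we obtain
$\limsup T_j/\sqrt{2b_j\log\log b_j}\le1$ a.s. The same holds for $-T_j$.

Next fix $0<\epsilon<1$, and take $\theta$ so large that
$b_{j_{m-1}}\le\epsilon^2b_{j_m}$ for large $m$. For $R_m=T_{j_m}-T_{j_{m-1}}$ we
then have $\|R_m\|\ge(1-\epsilon)\sqrt{b_{j_m}}$. With $x=1-\epsilon$, the
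probabilities in (\ref{md}) have a divergent sum. The corresponding events belong
to $\cE_{t_m}\cap\cF_{t_{m+1}}$, where $t_m=2^{j_{m-1}+1}$. By Lemma \ref{l2}
they occur infinitely often. Together with the upper bound for $-T_{j_{m-1}}$,
this gives
$$\limsup_{m\to\infty}\frac{T_{j_m}}{\sqrt{2b_{j_m}\log m}}
\ge(1-\epsilon)^2-\epsilon\quad\mbox{a.s.}$$
Letting $\epsilon\downarrow0$ proves (\ref{lil}) with the plus sign. Replacing
$\xi_k$ by $1-\xi_k$ gives the minus sign.

\subsection{Proof of Theorem \ref{th3}.}

Take $H$, $\tau_n$ and the coupling from Proposition \ref{pr4}. Since
$H(\tau_n)\sim H(\tau_{n-1})$, Proposition \ref{pr3} gives
$\limsup_nA_f(\tau_n)=\ell_c(f)$ a.s.

Let $\delta>0$. The function $f$ is Riemann integrable on bounded intervals. So
there are functions $g_-\le f\le g_+$, continuous on $[-\infty,\infty]$ and
bounded by $\|f\|_\infty$, such that $g=g_+-g_-$ satisfies
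$\int g\,d\Phi<\delta$. Applying Proposition \ref{pr4} to $g_\pm$ and Proposition
\ref{pr3} to $g$, we get
$$\limsup_{n\to\infty}\Big|\frac1{D_n}\sum_{k=1}^nd_kf(S_k/\sqrt k)
-A_f(\tau_n)\Big|\le\limsup_{n\to\infty}A_g(\tau_n)\le\ell_c(g)\quad\mbox{a.s.}$$
By convexity, $\Lambda(ug)/u$ is nondecreasing for $u>0$. So (\ref{lsi}) gives,
for each $\theta>0$,
$$\ell_c(g)\le\frac{c+\Lambda(\theta g)}\theta
\le\frac c\theta+\frac1{4\theta}\log\int e^{4\theta g}\,d\Phi.$$
As $0\le g\le2\|f\|_\infty$, the last term tends to $0$ with $\delta$. Letting
$\delta\to0$ and then $\theta\to\infty$ proves the theorem.

\begin{thebibliography}{99}

\bibitem{BCH} Berkes, I., Chen, X. and Horv\'ath, L. (2001), Central limit
theorems for logarithmic averages. {\em Studia Sci. Math. Hungar.}, {\bf 38}:
79--96.

\bibitem{BC} Berkes, I. and Cs\'aki, E. (2001), A universal result in almost sure
central limit theory. {\em Stochastic Process. Appl.}, {\bf 94}: 105--134.

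\bibitem{BD} Berkes, I. and Dehling, H. (1993), Some limit theorems in log
density. {\em Ann. Probab.}, {\bf 21}: 1640--1670.

\bibitem{Br} Brosamler, G. A. (1988), An almost everywhere central limit theorem.
{\em Math. Proc. Cambridge Philos. Soc.}, {\bf 104}: 561--574.

\bibitem{CH} Cs\"org\H o, M. and Horv\'ath, L. (1992), Invariance principles for
logarithmic averages. {\em Math. Proc. Cambridge Philos. Soc.}, {\bf 112}:
195--205.

\bibitem{DKS} Dembo, A., Kagan, A. and Shepp, L. A. (2001), Remarks on the
maximum correlation coefficient. {\em Bernoulli}, {\bf 7}: 343--350.

\bibitem{DZ} Dembo, A. and Zeitouni, O. (1998), {\em Large Deviations Techniques
and Applications}, 2nd ed. Springer, New York.

\bibitem{EPW} Esary, J. D., Proschan, F. and Walkup, D. W. (1967), Association of
random variables, with applications. {\em Ann. Math. Statist.}, {\bf 38}:
1466--1474.

\bibitem{Gr} Gross, L. (1975), Logarithmic Sobolev inequalities. {\em Amer. J.
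Math.}, {\bf 97}: 1061--1083.

\bibitem{H6} H\"ormann, S. (2006), An extension of almost sure central limit
theory. {\em Statist. Probab. Lett.}, {\bf 76}: 191--202.

\bibitem{H7} H\"ormann, S. (2007), Critical behavior in almost sure central limit
theory. {\em J. Theoret. Probab.}, {\bf 20}: 613--636.

\bibitem{LaP} Lacey, M. T. and Philipp, W. (1990), A note on the almost sure
central limit theorem. {\em Statist. Probab. Lett.}, {\bf 9}: 201--205.

\bibitem{LeP} Le\'on, C. A. and Perron, F. (2004), Optimal Hoeffding bounds for
discrete reversible Markov chains. {\em Ann. Appl. Probab.}, {\bf 14}: 958--970.

\bibitem{Ma} Major, P. (1979), An improvement of Strassen's invariance principle.
{\em Ann. Probab.}, {\bf 7}: 55--61.

\bibitem{MS} March, P. and Sepp\"al\"ainen, T. (1997), Large deviations from the
almost everywhere central limit theorem. {\em J. Theoret. Probab.}, {\bf 10}:
935--965.

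\bibitem{Mo} Montgomery-Smith, S. J. (1990), The distribution of Rademacher sums.
{\em Proc. Amer. Math. Soc.}, {\bf 109}: 517--522.

\bibitem{Pe} Peres, Y. (2004), Noise stability of weighted majority.
arXiv:math/0412377.

\bibitem{Ra} Rao, S. (2019), A Hoeffding inequality for Markov chains.
{\em Electron. Commun. Probab.}, {\bf 24}: paper no.~14.

\bibitem{RS} Reed, M. and Simon, B. (1978), {\em Methods of Modern Mathematical
Physics IV: Analysis of Operators}. Academic Press, New York.

\bibitem{Sc} Schatte, P. (1988), On strong versions of the central limit theorem.
{\em Math. Nachr.}, {\bf 137}: 249--256.

\end{thebibliography}
\end{document}
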